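\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lo}{\mathsf{L}}
\newcommand{\Ro}{\mathsf{R}}
\newcommand{\Qo}{\mathsf{Q}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Probabilistic sampling of strings of probabilities:\\
the optimal number of traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ independent bits with unknown means $S_1,\ldots,S_n$. A trace is obtained by deleting each bit independently with probability $\delta$ and concatenating the rest. We ask how many independent traces are needed to estimate the means in the worst case. Rivkin, Valiant and Valiant introduced this problem and proved a lower bound of $\exp(\Omega(\sqrt n))$. On the other side, about $(1-\delta)^{-n}$ traces suffice, since one can wait for traces from which nothing was deleted. We show that waiting is essentially optimal. If $\delta=o(1/\log n)$ and $\delta n/\log\log n\to\infty$, then the logarithm of the optimal number of traces for a fixed uniform error is $(1+o(1))\delta n$. For fixed $\delta$, at least $\exp(\Omega(n/\log n))$ traces are needed, even for an average error of $0.49$ per coordinate. The proof uses a noncommutative analogue of the generating function identity for thinned counts, and re-expands it about the set where the parity of a position is lost.
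\end{abstract}

\section{Introduction}\label{s:intro}

\subsection{Motivation}

When the packets of a flow are sampled independently, a sampled packet reveals its content but not its rank in the flow. Suppose that each packet carries a binary mark whose probability depends on the rank. One would like to estimate these probabilities from many sampled flows. The same question arises for DNA sequences whose sites mutate at different rates and which are then subject to deletions.

If all the probabilities are $0$ or $1$, this is the trace reconstruction problem \cite{BKKM}. Our understanding of that problem has recently changed. The upper bounds $\exp(O(n^{1/3}))$ \cite{DOS,NP} and $\exp(\widetilde O(n^{1/5}))$ \cite{Chase} were replaced by a quasipolynomial bound by Burudgunte, Valiant and Wang \cite{BVW}. For a fixed deletion probability, the preprints \cite{OAlow,OAup} place the logarithm of the number of traces between $\Omega(\log n\log\log n)$ and $O((\log n)^3(\log\log n)^6)$.

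For general probabilities the problem was posed by Rivkin, Valiant and Valiant \cite{RVV}. They showed that the worst case requires $\exp(\Omega(\sqrt n))$ traces, and the obvious upper bound is $\exp(O(n))$. This left open whether some method needs only $\exp(n^{\gamma})$ traces with $\gamma<1$. We show that none does.

\subsection{Statement of problem and goals}

A \emph{string of probabilities} is a vector $S=(S_1,\ldots,S_n)\in[0,1]^n$. To generate a \emph{trace} of $S$, draw independent bits that equal $1$ with probabilities $S_1,\ldots,S_n$. Keep each bit independently with probability $q=1-\delta$, and list the kept bits in order. The length $n$ and the deletion probability $\delta\in(0,1)$ are known. Every trace uses fresh bits and fresh deletions.

Let $N_\infty=N_\infty(n,\delta,\eps)$ be the least $N\geq1$ for which some estimator $\widehat S$ based on $N$ traces satisfies, for every $S$,
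\begin{equation}\label{e:def}
P\Bigl(\max_{i}|\widehat S_i-S_i|\leq\eps\Bigr)\geq\frac23 .
\end{equation}
Define $N_1=N_1(n,\delta,\eps)$ in the same way with the average error $n^{-1}\sum_i|\widehat S_i-S_i|$ in place of the maximum. Then $N_1\leq N_\infty$. The constant guess $\widehat S_i=1/2$ has error at most $1/2$, so we take $\eps\in(0,1/2)$. Our goal is to find how fast $N_\infty$ and $N_1$ grow.

\subsection{Inference procedure}

Call a trace \emph{complete} if it has length $n$. The simplest procedure discards all other traces and averages the complete ones coordinate by coordinate. It gives
\begin{equation}\label{e:intro-upper}
N_1\leq N_\infty\leq C\eps^{-2}(1-\delta)^{-n}\log(2n)
\end{equation}
with an absolute constant $C$ (Proposition \ref{p:upper}). When $\delta n$ is large, this procedure discards almost all of the data. For binary strings it is very far from optimal. For example, polynomially many traces suffice for binary strings when $\delta\leq n^{-\gamma}$ with $\gamma>0$ fixed \cite{OAup}. Our results say that, for strings of probabilities, the discarded traces are of almost no help in the worst case.

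\subsection{Contributions to the literature}

Fix $\eps\in(0,1/2)$. We prove that
\begin{equation}\label{e:intro-sharp}
\log N_\infty=(1+o(1))\,\delta n
\qquad\text{if }\ \delta\log n\to0\ \text{ and }\ \frac{\delta n}{\log\log n}\to\infty
\end{equation}
(Theorem \ref{t:sharp}). Thus the exponent in (\ref{e:intro-upper}) is optimal in this range, including its leading constant. For all $n\geq2$ and all $\delta$, we prove that
\begin{equation}\label{e:intro-all}
N_\infty\geq N_1\geq\frac19\exp\Bigl(c\min\Bigl\{\delta n,\frac n{\log n}\Bigr\}\Bigr),
\end{equation}
where $c>0$ depends only on $\eps$ (Theorem \ref{t:all}). For fixed $\delta$, the number of traces is therefore $\exp(n^{1-o(1)})$. A factor $\log n$ remains between the exponents in (\ref{e:intro-upper}) and (\ref{e:intro-all}) when $\delta$ is fixed, and we do not remove it.

The closest earlier result, and the best lower bound that we know of, is that of \cite{RVV}. It states that $\exp(\Omega(\sqrt n))$ traces are needed for a constant uniform error, or for a total error $\sum_i|\widehat S_i-S_i|=o(\sqrt n)$, when $\delta$ is at least of order $n^{-1/2}$. The bound (\ref{e:intro-all}) has a larger exponent whenever $\delta\sqrt n\to\infty$. It also applies to total errors as large as $\eps n$, for any $\eps<1/2$. We take from \cite{RVV} the idea of placing one smooth profile on either the even or the odd positions, so that the two resulting laws differ by an alternating sum. Their analysis bounds this sum through a Fourier transform at $\pm\pi$. Our profile and our analysis are different.

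Our analysis involves an identity that appears in the treatment of sampled counts by Antunes and Pipiras \cite{AP}, following Hohn and Veitch \cite{HV}. If each of $W$ items is kept with probability $q$, then the generating function of the number kept is
\begin{equation}\label{e:thinning}
G_{W_q}(z)=G_W(\delta+qz).
\end{equation}
They invert (\ref{e:thinning}) by re-expanding about new centers along a chain of discs, and they show how the alternating series that results can make estimation unstable. The same substitution underlies the mean-based methods of \cite{DOS,NP}. To obtain a lower bound for all estimators, we work with the generating series of the whole trace, in which the letters do not commute. Such series are classical in the study of subwords \cite[Chapter 6]{Lothaire}.

Suppose that a block is padded on each side by $l$ fair bits. By (\ref{e:thinning}), the padding acts on the series of the block as $(\Lo\Ro)^l$, where $\Lo$ and $\Ro$ are left and right multiplication by $\delta+qz$. We re-expand $(\Lo\Ro)^l$ in powers of $\Lo+\Ro$. The term of order zero has size about $\ee^{-2\delta l}$. On the difference of the even and odd blocks, $\Lo+\Ro$ acts as a finite difference with respect to the location of the profile. We make the higher terms small by choosing a profile that is bounded in a wide complex strip and decays doubly exponentially. Such functions are familiar from the Phragm\'en--Lindel\"of principle. A chain of discs then explains the factor $\log n$ (Proposition \ref{p:chain}).

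\subsection{Structure of the paper}

Section \ref{s:prelim} sets up the algebra of words and recalls the two-point method. Section \ref{s:forward} studies the law of a trace and constructs two distant strings whose traces have nearly the same law. Section \ref{s:inverse} deduces the bounds on $N_\infty$ and $N_1$ and gives examples. The main steps are proved where they are stated, and the auxiliary results are proved in Appendix \ref{s:proofs}.

\section{Notation and other preliminaries}\label{s:prelim}

Logarithms are natural. We write $P_S$ for the law of one trace of $S$, and $\TV$ for the total variation distance.

Let $\mathcal A$ be the algebra of finite complex linear combinations of binary words, with concatenation as the product. Its unit is the empty word, and scalars are identified with multiples of the unit. The two words of length one are denoted by $a_0$ and $a_1$. For $Z=\sum_vZ_v\,v\in\mathcal A$, put $\|Z\|=\sum_v|Z_v|$. Then $\|ZZ'\|\leq\|Z\|\,\|Z'\|$. We identify a law $P$ on finitely many words with its generating series $\sum_vP(v)\,v$. With this identification,
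\[
\|P\|=1,\qquad \TV(P,P')=\tfrac12\|P-P'\|,
\]
and the concatenation of independent words with laws $P$ and $P'$ has law $PP'$. Factors in a product $\prod_j$ are ordered by increasing $j$.

Put $z=(a_1+a_0)/2$ and $f=(a_1-a_0)/2$, so that $\|z\|=\|f\|=1$. For $s\in\Cset$, define
\begin{equation}\label{e:A}
A(s)=\delta+q(z+sf),\qquad U=A(0)=\delta+qz.
\end{equation}
We have
\begin{equation}\label{e:A-norm}
\|A(s)\|=\delta+q\,\frac{|1+s|+|1-s|}{2},\qquad \|A(s)-U\|=q|s|.
\end{equation}
In particular, $\|A(s)\|=1$ for $s\in[-1,1]$. We shall use three linear operators on $\mathcal A$:
\begin{equation}\label{e:operators}
\Lo Z=UZ,\qquad \Ro Z=ZU,\qquad \Qo Z=q^2zZz-\delta^2Z .
\end{equation}
They commute, since each is a polynomial in left and right multiplication by $z$. The operators $\Lo$ and $\Ro$ have norm at most $1$, and $\Qo$ has norm at most
\begin{equation}\label{e:r}
r=q^2+\delta^2=1-2\delta+2\delta^2 .
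\end{equation}

Finally, we recall Le Cam's two-point method (see, e.g., \cite[Chapter 2]{Tsybakov}). Suppose that $S^+$ and $S^-$ are more than $2\eps$ apart in the maximum distance or in the average distance. Suppose also that an estimator based on $N$ traces is within $\eps$ of the truth, in that distance, with probability at least $2/3$ under each of them. The two events of success are disjoint. Hence the laws of the $N$ traces are at total variation distance at least $1/3$. This distance is at most $N\TV(P_{S^+},P_{S^-})$, so
\begin{equation}\label{e:lecam}
N\geq\frac1{3\,\TV(P_{S^+},P_{S^-})}.
\end{equation}
Estimators may be randomized throughout.

\section{From string of probabilities to trace}\label{s:forward}

We first describe how sampling acts on the generating series. We then study an alternating block with an analytic profile, and combine the two.

\subsection{Generating series of the trace}

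Position $i$ contributes to the trace the empty word with probability $\delta$, the letter $a_1$ with probability $qS_i$, and the letter $a_0$ with probability $q(1-S_i)$. These contributions are independent, and therefore
\begin{equation}\label{e:product}
P_S=\prod_{i=1}^nA(2S_i-1).
\end{equation}
For a string of $l$ fair bits, (\ref{e:product}) reads $P_S=(\delta+qz)^l$, which is (\ref{e:thinning}) with $W=l$. The next lemma re-expands the effect of padding on both sides.

\begin{lem}\label{l:reexpand}
For every $Z\in\mathcal A$ and every integer $l\geq0$,
\begin{equation}\label{e:reexpand}
\|U^lZU^l\|\leq\sum_{k=0}^l\binom lk\delta^k\,r^{l-k}\,\|(\Lo+\Ro)^kZ\| .
\end{equation}
\end{lem}

\begin{proof}
By (\ref{e:A}) and (\ref{e:operators}),
\[
\Lo\Ro Z=\delta^2Z+\delta q(zZ+Zz)+q^2zZz,\qquad
\delta(\Lo+\Ro)Z=2\delta^2Z+\delta q(zZ+Zz).
\]
Thus $\Lo\Ro=\Qo+\delta(\Lo+\Ro)$. The operators commute, so the binomial theorem gives
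\[
U^lZU^l=(\Lo\Ro)^lZ=\sum_{k=0}^l\binom lk\delta^k\,\Qo^{l-k}(\Lo+\Ro)^kZ .
\]
Take norms and use the bound (\ref{e:r}) on the norm of $\Qo$.
\end{proof}

For small $\delta$ and $2l$ close to $n$, the factor $r^l$ in the term $k=0$ is comparable, on the exponential scale, to the probability $q^n$ of a complete trace. We therefore look for a difference of two laws on which the powers of $\Lo+\Ro$ are small.

\subsection{Alternating blocks}

Fix $\theta\in[1/2,1)$, $\eta\in(0,1/2]$ and integers $h\geq0$ and $K\geq2$. Here $\theta$ is an amplitude, $h$ is the half-width of a plateau, and $K$ is the highest power of $\Lo+\Ro$ that we control directly. Set
\begin{equation}\label{e:param}
\lambda=\log\frac1\theta,\qquad \kappa=\frac8{1-\theta^2},\qquad
H=\frac{\ee^2\kappa K}{\eta^2},\qquad
m=\Bigl\lceil h+K+H\log\frac{4K}\lambda\Bigr\rceil .
\end{equation}
Note that $0<\lambda<1$, $H\geq K$ and $m\geq h+K$. The profile is the entire function
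\begin{equation}\label{e:w}
w(u)=\exp\bigl(-2\beta\cosh(u/H)\bigr),\qquad \beta=\frac\lambda2\,\ee^{-h/H}.
\end{equation}
Its properties are collected in the following lemma, which is proved in Appendix \ref{s:proofs}.

\begin{lem}\label{l:profile}
For real $x$, we have $0<w(x)\leq1$ and
\begin{equation}\label{e:w-real}
w(x)\geq\theta\quad\text{if }|x|\leq h,\qquad
w(x)\leq\ee^{-2K}\quad\text{if }|x|\geq m-K .
\end{equation}
For complex $u$ with $|\Im u|\leq H$, we have $|w(u)|\leq1$ and
\begin{equation}\label{e:w-imag}
\sum_{j\in\Zset}\bigl(\Im w(j-u)\bigr)^2\leq\frac{16\,(\Im u)^2}{H}.
\end{equation}
\end{lem}

For $\sigma\in\{+1,-1\}$ and $u\in\Cset$, define
\begin{equation}\label{e:M}
M_\sigma(u)=\prod_{j=-m}^mA\bigl(\sigma(-1)^j\theta\,w(j-u)\bigr),\qquad
D(u)=M_{+1}(u)-M_{-1}(u).
\end{equation}
For real $u$, the series $M_\sigma(u)$ is the law of the trace of an alternating block whose profile is centered at $u$. For complex $u$ it is not a probability law, but its norm stays under control.

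\begin{lem}\label{l:complex}
If $|\Im u|\leq H$, then $\|M_\sigma(u)\|\leq\exp\bigl(\kappa(\Im u)^2/H\bigr)$.
\end{lem}

The proof is in Appendix \ref{s:proofs}. We can now bound all powers of $\Lo+\Ro$ on $D(0)$.

\begin{prop}\label{p:powers}
For every integer $k\geq0$,
\begin{equation}\label{e:powers}
\|(\Lo+\Ro)^kD(0)\|\leq2\eta^k+4\cdot2^k\ee^{-K}.
\end{equation}
\end{prop}

\begin{proof}
Write $\tau=\ee^{-2K}$. For a function $F\colon\Zset\to\mathcal A$, let $\nabla F(u)=F(u)-F(u-1)$. We let $\Lo$ and $\Ro$ act on such functions pointwise, so that they commute with $\nabla$.

We first show that $\Lo+\Ro$ acts on $D$ almost as $\Lo\nabla$ does. Let $u$ be an integer with $-K\leq u\leq0$, and consider
\[
T_\sigma=\prod_{j=-m}^{m+1}A\bigl(\sigma(-1)^j\theta\,w(j-u)\bigr).
\]
Replacing the last factor of $T_\sigma$ by $U$ gives $M_\sigma(u)U$. A shift of the index shows that
\[
M_{-\sigma}(u-1)=\prod_{j=-m+1}^{m+1}A\bigl(\sigma(-1)^j\theta\,w(j-u)\bigr),
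\]
so replacing the first factor of $T_\sigma$ by $U$ gives $UM_{-\sigma}(u-1)$. All factors have norm $1$. By (\ref{e:A-norm}) and (\ref{e:w-real}),
\[
\|M_\sigma(u)U-UM_{-\sigma}(u-1)\|\leq w(m+1-u)+w(-m-u)\leq2\tau .
\]
Subtracting the two cases $\sigma=\pm1$ gives $\|\Ro D(u)+\Lo D(u-1)\|\leq4\tau$. Equivalently,
\begin{equation}\label{e:intertwine}
(\Lo+\Ro)D=\Lo\nabla D+E,\qquad \|E(u)\|\leq4\tau\quad\text{for }-K\leq u\leq0 .
\end{equation}
For $1\leq k\leq K$, commutativity and (\ref{e:intertwine}) give
\[
(\Lo+\Ro)^kD-(\Lo\nabla)^kD=\sum_{i=0}^{k-1}(\Lo+\Ro)^i(\Lo\nabla)^{k-1-i}E .
\]
At $u=0$, each term on the right involves only $E(0),\ldots,E(-k+1)$ and has norm at most $2^{k-1}\cdot4\tau$. Hence
\begin{equation}\label{e:telescoped}
\|(\Lo+\Ro)^kD(0)\|\leq\|\nabla^kD(0)\|+2K2^k\tau .
\end{equation}

We next bound the finite difference. The function $D$ is entire and takes values in a finite-dimensional subspace of $\mathcal A$. We have
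\[
\nabla^kD(0)=\int_{[0,1]^k}D^{(k)}(-t_1-\cdots-t_k)\,\mathrm dt_1\cdots\mathrm dt_k .
\]
Let $\rho=(kH/\kappa)^{1/2}$. Then $\rho\leq H$, because $k\leq K\leq H$ and $\kappa\geq1$. For real $x$, apply Cauchy's estimate on the circle of radius $\rho$ about $x$. By Lemma \ref{l:complex} and $k!\leq k^k$,
\[
\|D^{(k)}(x)\|\leq2\,k!\,\rho^{-k}\ee^{\kappa\rho^2/H}
\leq2\Bigl(\frac{\ee^2\kappa k}{H}\Bigr)^{k/2}\leq2\eta^k ,
\]
where the last step uses the definition of $H$. Since $K\tau\leq\ee^{-K}$, the relation (\ref{e:telescoped}) yields
\begin{equation}\label{e:small-k}
\|(\Lo+\Ro)^kD(0)\|\leq2\eta^k+2\cdot2^k\ee^{-K},\qquad0\leq k\leq K .
\end{equation}
The case $k=0$ here is just $\|D(0)\|\leq2$.

Finally, let $k>K$. The operator $\Lo+\Ro$ has norm at most $2$. By (\ref{e:small-k}) at $k=K$, and since $\eta/2\leq\ee^{-1}$,
\[
\|(\Lo+\Ro)^kD(0)\|\leq2^{k-K}\bigl(2\eta^K+2\cdot2^K\ee^{-K}\bigr)\leq4\cdot2^k\ee^{-K}.
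\]
Together with (\ref{e:small-k}), this proves (\ref{e:powers}).
\end{proof}

\subsection{Distant strings with close traces}

Both of our lower bounds follow from the next result.

\begin{theo}\label{t:pair}
For each $\theta\in[1/2,1)$ there is a constant $C_\theta\geq1$ with the following property. Let $\delta\leq1/2$, $\delta n\geq1$ and $\eta\in(0,1/2]$, and put
\begin{equation}\label{e:g}
g=C_\theta\,\eta^{-2}\,\delta n\log(2\delta n).
\end{equation}
Let $h\geq0$ be an integer with $2h+g\leq n$. Then there are $S^+,S^-\in[0,1]^n$ such that $|S_i^+-S_i^-|\geq\theta^2$ for at least $2h+1$ indices $i$, and
\begin{equation}\label{e:pair}
\TV(P_{S^+},P_{S^-})\leq3\exp\bigl(-(1-\delta-\eta)\,\delta\,(n-2h-g)\bigr).
\end{equation}
\end{theo}

\begin{proof}
Take $K=\lceil2\delta n\rceil$ in (\ref{e:param}). Then $2\leq K\leq3\delta n$, and
\[
2m+2\leq2h+2K+4+\frac{2\ee^2\kappa K}{\eta^2}\log\frac{4K}{\lambda}.
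\]
The numbers $\kappa$ and $\lambda$ depend only on $\theta$, and $\log(2\delta n)\geq\log2$. We can therefore choose $C_\theta$ so that $2m+2\leq2h+g$. Put $l=\lfloor(n-2m-1)/2\rfloor$. Then
\begin{equation}\label{e:l}
0\leq n-2h-g\leq2l\leq n .
\end{equation}

Let $S^\pm$ consist of $l$ entries equal to $1/2$, then the $2m+1$ entries
\[
\frac{1\pm(-1)^j\theta\,w(j)}2,\qquad-m\leq j\leq m,
\]
and then $l$ or $l+1$ entries equal to $1/2$, as needed to reach length $n$. For $|j|\leq h$, the corresponding entries of $S^+$ and $S^-$ differ by $\theta w(j)\geq\theta^2$, by (\ref{e:w-real}).

By (\ref{e:product}), the difference $P_{S^+}-P_{S^-}$ equals $U^lD(0)U^l$ or $U^lD(0)U^{l+1}$. Since $\|U\|=1$, Lemma \ref{l:reexpand} and Proposition \ref{p:powers} give
\begin{align*}
\TV(P_{S^+},P_{S^-})
&\leq\sum_{k=0}^l\binom lk\delta^kr^{l-k}\bigl(\eta^k+2\cdot2^k\ee^{-K}\bigr)\\
&=(r+\delta\eta)^l+2\ee^{-K}(r+2\delta)^l .
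\end{align*}
For the first term, (\ref{e:r}) gives
\[
r+\delta\eta=1-2\delta\Bigl(1-\delta-\frac\eta2\Bigr)\leq\exp\bigl(-2\delta(1-\delta-\eta)\bigr).
\]
For the second term, $r+2\delta=1+2\delta^2$, and hence
\[
\ee^{-K}(r+2\delta)^l\leq\exp(-2\delta n+\delta^2n)\leq\ee^{-\delta n}
\leq\exp\bigl(-2l\delta(1-\delta-\eta)\bigr).
\]
The distance is thus at most $3\exp(-2l\delta(1-\delta-\eta))$. Since $1-\delta-\eta\geq0$, the bound (\ref{e:pair}) follows from (\ref{e:l}).
\end{proof}

\begin{rem}
All entries of $S^\pm$ lie in $[(1-\theta)/2,(1+\theta)/2]$. The lower bounds below therefore do not depend on probabilities close to $0$ or $1$. They also remain valid if the traces are subjected to further noise whose mechanism does not depend on $S$, since this cannot increase the total variation distance.
\end{rem}

\section{From traces to string of probabilities}\label{s:inverse}

We now turn to estimation. The upper bound is elementary, and its proof is given in Appendix \ref{s:proofs}.

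\begin{prop}\label{p:upper}
There is an absolute constant $C$ such that, for all $n\geq1$, $\delta\in(0,1)$ and $\eps\in(0,1/2)$, averaging the complete traces achieves (\ref{e:def}) with at most $C\eps^{-2}q^{-n}\log(2n)$ traces.
\end{prop}

\subsection{Small deletion probabilities}

\begin{theo}\label{t:sharp}
Fix $\eps\in(0,1/2)$. There is a constant $C=C(\eps)$ such that, whenever $\delta n\geq1$,
\begin{equation}\label{e:explicit}
\log N_\infty\geq\delta n\Bigl(1-C\bigl(\delta\log(2\delta n)\bigr)^{1/3}\Bigr)-\log9 .
\end{equation}
If $\delta=\delta_n$ satisfies $\delta\log n\to0$ and $\delta n/\log\log n\to\infty$, then
\begin{equation}\label{e:limits}
\lim_{n\to\infty}\frac{\log N_\infty}{\delta n}=1,\qquad
1-2\eps\leq\liminf_{n\to\infty}\frac{\log N_1}{\delta n}
\leq\limsup_{n\to\infty}\frac{\log N_1}{\delta n}\leq1 .
\end{equation}
\end{theo}

\begin{proof}
Choose $\theta\in[1/2,1)$ with $\theta^2>2\eps$, and put
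\[
\eta=\bigl(\delta\log(2\delta n)\bigr)^{1/3}.
\]
We prove (\ref{e:explicit}) with $C=3C_\theta$. If $\eta>1/(2C_\theta)$, its right-hand side is negative and there is nothing to show. Otherwise $\eta\leq1/2$. Also $\delta\leq\eta^3/\log2\leq\eta$, and (\ref{e:g}) gives $g=C_\theta\eta n\leq n/2$. Theorem \ref{t:pair} thus applies with $h=0$. Its two strings differ by more than $2\eps$ in some coordinate. By (\ref{e:lecam}),
\[
\log N_\infty\geq(1-2\eta)(1-C_\theta\eta)\,\delta n-\log9
\geq(1-3C_\theta\eta)\,\delta n-\log9 .
\]

Now assume the conditions on $\delta_n$. Then $\eta\to0$ and $\delta n\to\infty$. By Proposition \ref{p:upper},
\[
\log N_1\leq\log N_\infty\leq n\log\frac1{1-\delta}+\log\log(2n)+O(1)=(1+o(1))\,\delta n .
\]
With (\ref{e:explicit}), this proves all of (\ref{e:limits}) except the lower bound for $N_1$.

For that bound, take $h=\lceil\eps n/\theta^2\rceil$. Since $2\eps/\theta^2<1$ and $g=o(n)$, Theorem \ref{t:pair} applies for large $n$. The average distance between its two strings is at least $(2h+1)\theta^2/n>2\eps$. By (\ref{e:lecam}),
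\[
\liminf_{n\to\infty}\frac{\log N_1}{\delta n}\geq1-\frac{2\eps}{\theta^2}.
\]
Let $\theta\uparrow1$ to finish the proof.
\end{proof}

\subsection{Arbitrary deletion probabilities}

\begin{theo}\label{t:all}
Fix $\eps\in(0,1/2)$. There is a constant $c=c(\eps)>0$ such that, for all $n\geq2$ and $\delta\in(0,1)$,
\begin{equation}\label{e:all}
N_\infty\geq N_1\geq\frac19\exp\Bigl(c\min\Bigl\{\delta n,\frac n{\log n}\Bigr\}\Bigr).
\end{equation}
\end{theo}

\begin{proof}
Choose $\theta\in[1/2,1)$ with $\theta^2>2\eps$, and set
\[
\gamma=\frac13\Bigl(1-\frac{2\eps}{\theta^2}\Bigr),\qquad
c_1=\frac\gamma{16C_\theta},\qquad
\delta'=\min\Bigl\{\delta,\frac{c_1}{\log n}\Bigr\}.
\]
Then $c_1\leq1/48$ and $\delta'\leq1/4$. A trace with deletion probability $\delta$ can be simulated from one with deletion probability $\delta'$, by keeping each of its letters with probability $(1-\delta)/(1-\delta')$. Hence $N_1(n,\delta,\eps)\geq N_1(n,\delta',\eps)$. We claim that
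\begin{equation}\label{e:claim}
N_1(n,\delta',\eps)\geq\frac19\exp(\gamma\delta'n/2).
\end{equation}
This implies (\ref{e:all}) with $c=\gamma c_1/2$, since $\delta'n\geq c_1\min\{\delta n,n/\log n\}$.

If $\delta'n<1$ or $n<2/\gamma$, the right-hand side of (\ref{e:claim}) is at most $\ee/9<1$, and the claim is trivial. Otherwise, apply Theorem \ref{t:pair} with deletion probability $\delta'$, with $\eta=1/4$ and with $h=\lceil\eps n/\theta^2\rceil$. We have
\[
g=16C_\theta\,\delta'n\log(2\delta'n)\leq\gamma n,\qquad
2h\leq(1-3\gamma)n+2\leq(1-2\gamma)n .
\]
Thus $n-2h-g\geq\gamma n$. Also $1-\delta'-\eta\geq1/2$. The two strings have average distance greater than $2\eps$, so (\ref{e:claim}) follows from (\ref{e:pair}) and (\ref{e:lecam}).
\end{proof}

The logarithm in (\ref{e:all}) comes from the width $m$ in (\ref{e:param}). The profile is bounded in a strip of half-width $H$, which is of order $K$, and it must fall from a constant to $\ee^{-2K}$. The following result shows that this takes a distance of order $H\log K$ for any such profile. It is proved in Appendix \ref{s:proofs} and is not used elsewhere.

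\begin{prop}\label{p:chain}
There is an absolute constant $c_0>0$ with the following property. Let $K>0$ and $b\geq H>0$. Suppose that $\varphi$ is analytic with $|\varphi|\leq1$ in the strip $|\Im u|<H$, and that $|\varphi|\leq\ee^{-K}$ on $[b,\infty)$. Then
\[
|\varphi(0)|\leq\exp\bigl(-c_0K\,9^{-b/H}\bigr).
\]
\end{prop}

Proposition \ref{p:chain} limits our construction only. It gives no upper bound on the number of traces. For fixed $\delta$, we do not know where $\log N_\infty$ lies between the orders $n/\log n$ and $n$.

\subsubsection{Examples}

In each example, $\eps\in(0,1/2)$ is fixed.

\subsubsection*{Fixed deletion probability}

By Proposition \ref{p:upper} and Theorem \ref{t:all}, both $N_1$ and $N_\infty$ equal $\exp(n^{1-o(1)})$. In particular, for every $\gamma<1$ and all large $n$, no estimator based on $\exp(n^\gamma)$ traces can guarantee an average error of $0.49$. An error of $0.5$ is achieved without any data, and binary strings are recovered exactly from quasipolynomially many traces \cite{BVW}.

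\subsubsection*{Polynomially small deletion probability}

Let $\delta=n^{-\gamma}$ with $0<\gamma<1$. Theorem \ref{t:sharp} gives
\[
N_\infty=\exp\bigl((1+o(1))\,n^{1-\gamma}\bigr).
\]
For binary strings, polynomially many traces suffice throughout this range \cite{OAup}.

\subsubsection*{Logarithmically many deletions}

Let $\delta=(a\log n)/n$ with $a>0$ fixed. Theorem \ref{t:sharp} gives $N_\infty=n^{a+o(1)}$. Moreover, by Proposition \ref{p:upper} and Theorem \ref{t:all}, each of $N_1$ and $N_\infty$ is bounded by a polynomial in $n$ if and only if $\delta=O((\log n)/n)$.

\appendix

\section{Proofs}\label{s:proofs}

\begin{proof}[Proof of Lemma \ref{l:profile}]
For real $x$, put $v(x)=\beta\ee^{|x|/H}$. Then
\begin{equation}\label{e:v}
v(x)/2\leq\beta\cosh(x/H)\leq v(x),
\end{equation}
so that $\ee^{-2v(x)}\leq w(x)\leq\ee^{-v(x)}$. If $|x|\leq h$, then $2v(x)\leq\lambda$ and $w(x)\geq\theta$. If $|x|\geq m-K$, then (\ref{e:param}) gives
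\[
v(x)\geq\frac\lambda2\,\ee^{(m-K-h)/H}\geq2K .
\]
This proves (\ref{e:w-real}).

Now let $u=x+\mathrm iy$ with $|y|\leq H$. Since $\cos1>1/2$,
\[
\Re\cosh(u/H)=\cosh(x/H)\cos(y/H)\geq\tfrac12\cosh(x/H).
\]
Hence $|w(u)|\leq\exp(-\beta\cosh(x/H))\leq\ee^{-v(x)/2}\leq1$. Also
\[
|\sinh(u/H)|^2=\sinh^2(x/H)+\sin^2(y/H)\leq\cosh^2(x/H).
\]
Differentiating (\ref{e:w}) and using (\ref{e:v}), we get
\[
|w'(u)|\leq\frac2H\,v(x)\,\ee^{-v(x)/2}.
\]
The function $w$ is real on the real axis. Integrating $w'$ along a vertical segment therefore gives
\begin{equation}\label{e:im-bound}
\bigl(\Im w(x+\mathrm iy)\bigr)^2\leq\frac{4y^2}{H^2}\,\psi(|x|),\qquad
\psi(t)=\beta^2\ee^{2t/H}\exp\bigl(-\beta\ee^{t/H}\bigr).
\end{equation}

The function $\psi$ is unimodal on $\Rset$, with maximum $4\ee^{-2}<1$. The substitution $s=\beta\ee^{t/H}$ shows that its integral over $\Rset$ is $H\int_0^\infty s\,\ee^{-s}\,\mathrm ds=H$. The sum of a nonnegative unimodal function over a translate of $\Zset$ is at most its integral plus its maximum. Treating $j\geq x$ and $j<x$ separately, we obtain
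\[
\sum_{j\in\Zset}\psi(|j-x|)\leq2(H+1)\leq4H .
\]
Apply (\ref{e:im-bound}) at the points $j-u$ and sum over $j$. This gives (\ref{e:w-imag}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:complex}]
Let $s=s_1+\mathrm is_2$ with $|s_1|\leq\theta$. For $a>0$ we have $(a^2+s_2^2)^{1/2}\leq a+s_2^2/(2a)$. Hence
\[
\frac{|1+s|+|1-s|}2\leq1+\frac{s_2^2}4\Bigl(\frac1{1+s_1}+\frac1{1-s_1}\Bigr)
\leq1+\frac{s_2^2}{2(1-\theta^2)} .
\]
By (\ref{e:A-norm}), it follows that $\|A(s)\|\leq\exp\bigl(s_2^2/(2(1-\theta^2))\bigr)$. By Lemma \ref{l:profile}, every argument $s=\sigma(-1)^j\theta w(j-u)$ in (\ref{e:M}) has modulus at most $\theta$ when $|\Im u|\leq H$. Using submultiplicativity and (\ref{e:w-imag}), we conclude that
\[
\|M_\sigma(u)\|\leq\exp\Bigl(\frac1{2(1-\theta^2)}\cdot\frac{16(\Im u)^2}H\Bigr)
=\exp\Bigl(\frac{\kappa(\Im u)^2}H\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:upper}]
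Put $n_0=\lceil\log(12n)/(2\eps^2)\rceil$, which is at least $2$, and take $N=\lceil12n_0q^{-n}\rceil$ traces. The number $B$ of complete traces is binomial with mean $\mu\geq12n_0\geq24$ and variance at most $\mu$. By Chebyshev's inequality,
\[
P(B<n_0)\leq P(B<\mu/2)\leq4/\mu\leq1/6 .
\]
The deletions are independent of the bits. Given which traces are complete, these traces are therefore independent copies of the original sequence of bits. On the event $B\geq n_0$, Hoeffding's inequality and a union bound show that some coordinate of their average is off by more than $\eps$ with conditional probability at most $2n\exp(-2n_0\eps^2)\leq1/6$. The total probability of failure is at most $1/3$, and $N\leq C\eps^{-2}q^{-n}\log(2n)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:chain}]
Let $\Omega$ be the strip with the half-line $[b,\infty)$ removed. Let $\omega(u)$ be the harmonic measure of this half-line in $\Omega$. By the two-constants theorem \cite[Section 4.3]{Ransford},
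\[
\log|\varphi(u)|\leq-K\omega(u),\qquad u\in\Omega .
\]
Translation and scaling show that $c_0=\omega(b-H)$ is a positive absolute constant. Every open disc of radius $H$ centered at a real point $x\leq b-H$ lies in $\Omega$. By Harnack's inequality, $\omega(x')\geq\omega(x)/3$ whenever $|x'-x|\leq H/2$. One can pass from $b-H$ to $0$ in at most $2b/H$ such steps. Hence $\omega(0)\geq c_0\,9^{-b/H}$.
\end{proof}

\end{document}
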